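\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Eb{\mathbf{E}}
\def\Ub{\mathbf{U}}
\def\ssm{\smallsetminus}
\def\g{\gamma}
\newcommand{\p}{\partial}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\MW{\operatorname{MW}}
\newcommand\Trans{\operatorname{Trans}}
\newcommand\hol{\operatorname{hol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The smooth Mordell-Weil theorem via holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farb and Looijenga proved that the smooth Mordell-Weil group of a genus one
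fibration of a simply-connected complex surface is finitely generated, and
computed it when all singular fibers are nodal. We give one short proof of both
theorems. A homology class orthogonal to the fiber components is the Chern
class of a line bundle that is flat along the fibers, and the holonomy of this
bundle is the fiberwise translation that corresponds to the class. The proof
uses no sheaf cohomology, spectral sequences or N\'eron models, and it treats
all types of singular fiber at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this note is the smooth analogue of the Mordell-Weil Theorem
found by Farb and Looijenga \cite{FL}. We reprove it, together with their
computation of the smooth Mordell-Weil group, by writing down an isomorphism
and its inverse. We start by fixing the setting.

\subsection{Genus one fibrations}
By a \emph{genus one fibration} we mean a holomorphic map $\pi:M\to B$ from a
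compact, connected complex surface onto a compact Riemann surface, with
connected fibers $M_b:=\pi^{-1}(b)$ and with general fiber of genus one. Let
$e\in H_2(M):=H_2(M;\ZZ)$ be the fiber class. Our standing assumptions are:
\begin{enumerate}
\item $\pi$ is relatively minimal,
\item there is a class $s\in H_2(M)$ with $s\cdot e=1$.
\end{enumerate}
The assumptions of \cite{FL} are that (1) holds, that $B=\PP^1$, that $M$ is
simply connected and that $e$ is primitive. These imply (2), since $H_2(M)$ is
then a unimodular lattice. In that setting the Euler characteristic of $M$ is
$12d$, where the integer $d\ge 1$ is the \emph{arithmetic genus}, and $\pi$ is
called \emph{generic} if each singular fiber is a rational curve with one node.

\subsection{The smooth Mordell-Weil group}
Let $\Trans(\pi)\subset\Diff(M)$ be the abelian group of diffeomorphisms that
restrict to a translation of every smooth fiber, with the $C^\infty$ topology.
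The \emph{smooth Mordell-Weil group} is
\[
\MW(\pi):=\pi_0(\Trans(\pi)).
\]
The next two statements are Theorems 1.1 and 1.2 of \cite{FL}.

\begin{theorem}[{\bf Smooth Mordell-Weil Theorem}]\label{thm:fg}
For every genus one fibration $\pi$, the group $\MW(\pi)$ is finitely
generated.
\end{theorem}

\begin{theorem}[{\bf The generic case}]\label{thm:generic}
Let $\pi:M\to\PP^1$ be a generic genus one fibration of arithmetic genus
$d\ge1$, with $M$ simply connected. Then the action of $\MW(\pi)$ on $H_2(M)$
is faithful, and $\tau\mapsto\tau_*s-s$ defines an isomorphism
\[
\MW(\pi)\cong e^\perp/\ZZ e
\]
that does not depend on $s$. The group $e^\perp/\ZZ e$ is free abelian, and the
intersection pairing makes it an even unimodular lattice of signature
$(2d-2,10d-2)$, isomorphic to $d\Eb_8(-1)\perp(2d-2)\Ub$, where $\Ub$ is the
hyperbolic plane.
\end{theorem}

\subsection{Translations as holonomy}
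Both theorems follow from one statement. Let $M_b^\sharp\subset M_b$ be the set
of points at which $\pi$ is a submersion. Every $\tau\in\Trans(\pi)$ satisfies
$\pi\tau=\pi$ by continuity, and so permutes the finitely many connected
components of $M_b^\sharp$. This permutation is locally constant in $\tau$.
The classes for which it is trivial for every $b$ form the \emph{narrow} group
$\MW_0(\pi)$ of Morariu \cite{Mo1}. Only finitely many fibers are singular, so
$\MW_0(\pi)$ has finite index in $\MW(\pi)$.

Let $V\subset H_2(M)$ be the span of the irreducible components of the fibers.

\begin{theorem}[{\bf Holonomy isomorphism}]\label{thm:main}
For every genus one fibration $\pi$, the holonomy of fiberwise flat line
bundles defines an isomorphism
\[
\Phi:V^\perp/\ZZ e\to\MW_0(\pi).
\]
For every $s\in H_2(M)$ with $s\cdot e=1$, the inverse of $\Phi$ is
$\tau\mapsto\tau_*s-s$.
\end{theorem}

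The idea is as follows. On an oriented $2$-torus, a flat line bundle is the
same thing as a translation. A line bundle $L$ on $M$ with a fiberwise flat
connection therefore gives a fiberwise translation. If $L$ is topologically
trivial, then its connection form gives a vector field that flows the identity
to this translation. In the other direction, $\tau$ is the holonomy of
$\tau_*\Theta\otimes\Theta^{-1}$, where $\Theta$ has Chern class $s$, and the
Chern class of this bundle is $\tau_*s-s$.

\begin{remark}[Earlier proofs]
The proof in \cite[\S3]{FL} uses the group structure on the singular fibers
and an exponential sequence of sheaves to compare $\MW(\pi)$ with
$H^1(B,R^1\pi_*\ZZ)$. It then computes this group by the Leray spectral
sequence and produces a section of $\pi$ by a \v{C}ech argument. Morariu
\cite{Mo1} extended the method to all Kodaira fibers. The isomorphism of
Theorem \ref{thm:main} is due to her in the case of a projective surface with
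a smooth section and a singular fiber. In \cite{Mo2} she also determines the
full group $\MW(\pi)$ when there are reducible fibers. With this method one
must still check that the isomorphism is the one given by the action on
homology; see the cochain computation in \cite[\S3]{Mo2}.

None of these steps is needed here. The action on homology is read off from a
Chern class, no global section is used, and Stokes' theorem replaces the
comparison of the group law with $R^1\pi_*\ZZ$ at the singular fibers.
A symplectic counterpart of Theorem \ref{thm:generic}, for nodal fibrations
over a disk, is due to Hacking--Keating \cite[\S4.1]{HK}.
\end{remark}

\begin{remark}[Sources of the method]
The ingredients are classical. The map
$\tau\mapsto\tau_*\Theta\otimes\Theta^{-1}$ is the principal polarization of an
elliptic curve \cite{Mu}. For torus bundles without singular fibers, the
passage between sections and fiberwise flat line bundles is the real
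Fourier--Mukai transform \cite{AP,LYZ,BMP}. Patching fiberwise data by a
partition of unity on the base is Thurston's device \cite{Th}. The Hamiltonian
flow of \S\ref{subsect:singular} is a standard tool for elliptic and Lagrangian
fibrations; see \cite{Du}, and \cite{CKS} for its relation to invariant cycles.
\end{remark}

\subsection{Outline}
In \S\ref{sect:background} we prove one lemma about a torus and two about a
neighborhood of a singular fiber. The three theorems are proved in
\S\ref{sect:proof}. We do not revisit the relative Mordell-Weil groups of
\cite{FL}, or the results there on Dehn twists and on diffeomorphisms that
move fibers.

\section{Background material}\label{sect:background}
Let $D\subset B$ be the finite set of critical values of $\pi$, and put
$M_W:=\pi^{-1}W$ for $W\subset B$. Since $\pi$ is proper, every neighborhood of
$M_b$ contains $M_W$ for some disk $W$ around $b$. If $W$ is a small disk in
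$B\ssm D$, then a local section and a basis of the period lattice give a
diffeomorphism
\begin{equation}\label{eq:triv}
M_W\cong W\times\RR^2/\ZZ^2
\end{equation}
over $W$ that respects the orientation and the translations of each fiber.

By assumption (2), $\pi$ has no multiple fibers. We use two facts, due to
Kodaira, about relatively minimal fibrations without multiple fibers:
\begin{enumerate}
\item[(K1)] the canonical bundle of $M$ is the pullback of a holomorphic line
bundle on $B$ \cite[Theorem V.12.1]{BHPV};
\item[(K2)] every fiber has a component of multiplicity one, so that
$M_b^\sharp\neq\emptyset$ \cite[\S V.7]{BHPV}.
\end{enumerate}

\subsection{Line bundles}
From now on line bundles are smooth and Hermitian, and connections are unitary.
Line bundles are classified by their first Chern class. On $M$ we regard
$c_1(L)$ as an element of $H_2(M)$ by Poincar\'e duality. For an
orientation-preserving diffeomorphism $\tau$ we put $\tau_*L:=(\tau^{-1})^*L$,
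so that $c_1(\tau_*L)=\tau_*c_1(L)$.

In a unitary trivialization a connection has the form $d-2\pi\sqrt{-1}\,\alpha$
for a real $1$-form $\alpha$, the \emph{connection form}. We call $d\alpha$ the
\emph{curvature}; it represents $c_1(L)$. We write the holonomy along a loop
$\g$ additively, as $\hol_L(\g)\in\RR/\ZZ$, so that it equals $\int_\g\alpha$
when the trivialization is defined along $\g$. By Stokes' theorem, a homotopy
of $\g$ changes $\hol_L(\g)$ by the integral of the curvature over the
homotopy.

\subsection{Translations of a torus}
Let $F=\RR^2/\ZZ^2$ and $\omega=dx\wedge dy$, and identify $H_1(F)$ with
$\ZZ^2$. Since $\omega$ is unimodular on $\ZZ^2$, every homomorphism
$H_1(F)\to\RR/\ZZ$ is $\omega(\,\cdot\,,v)$ for a unique $v\in\RR^2/\ZZ^2$.
For a flat line bundle $L$ on $F$, define
\[
h(L):=\text{the translation by $v$, where }\hol_L=\omega(\,\cdot\,,v).
\]
Then $h(L\otimes L')=h(L)h(L')$, and $h(L)$ is the identity precisely when $L$
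has trivial holonomy. Similarly, for a closed real $1$-form $\alpha$ on $F$,
let $v_\alpha$ be the constant vector field for which
$\omega(\,\cdot\,,v_\alpha)$ is cohomologous to $\alpha$. The form $\omega$ is
the only translation-invariant $2$-form of integral $1$, so these definitions
apply to any smooth fiber of $\pi$, independently of \eqref{eq:triv}.

\begin{lemma}\label{lemma:torus}
\begin{enumerate}
\item[(a)] If $L$ is the trivial bundle on $F$ with closed connection form
$\alpha$, then $h(L)$ is the time one flow of $v_\alpha$. Moreover
$\eta(v_\alpha)=\int_F\alpha\wedge\eta$ for every constant complex $1$-form
$\eta$.
\item[(b)] If $\Theta$ is a line bundle on $F$ with a connection of curvature
$\omega$, and $\tau$ is a translation, then $\tau_*\Theta\otimes\Theta^{-1}$ is
flat and $h(\tau_*\Theta\otimes\Theta^{-1})=\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\hol_L(\g)=\int_\g\alpha=\omega(\g,v_\alpha)$, which is the first
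claim. If $v_\alpha=(v_1,v_2)$, then $\alpha$ is cohomologous to
$v_2\,dx-v_1\,dy$, and $(v_2\,dx-v_1\,dy)\wedge\eta=\eta(v_\alpha)\,\omega$.

(b) The bundle is flat because $\tau$ preserves $\omega$. If $\tau$ is the
translation by $v\in\RR^2$, then the holonomy along $\g$ is
$\hol_\Theta(\g-v)-\hol_\Theta(\g)$. This is the integral of $\omega$ over the
cylinder $(t,u)\mapsto\g(u)-tv$, $0\le t\le1$, which is
$\omega(-v,\g)=\omega(\g,v)$.
\end{proof}

\subsection{Translations near a singular fiber}\label{subsect:singular}
An \emph{infinitesimal translation} is a smooth vector field $\xi$ on $M$ that
restricts to a constant tangent vector field on each smooth fiber. Its flow
$\exp(t\xi)$ is a path in $\Trans(\pi)$.

Let $o\in D$, and let $z$ be a holomorphic coordinate on a small disk $W$
centered at $o$, with $W\cap D=\{o\}$. We also regard $z$ as a function on
$M_W$. By (K1) there is a nowhere zero holomorphic $2$-form $\Omega$ on $M_W$.
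Define a holomorphic vector field $X$ on $M_W$ by
\[
\iota_X\Omega=dz.
\]
It is tangent to the fibers, since $dz(X)=\Omega(X,X)=0$, and it vanishes
exactly at the critical points of $\pi$. The fibers are compact, so $X$
integrates to a holomorphic action $(\varphi_t)_{t\in\CC}$ of $\CC$ on $M_W$.
On a smooth fiber $X$ is constant, because it is holomorphic. We identify real
tangent vectors with their $(1,0)$-parts. For a smooth function $f:W\to\CC$,
the time one flow of $fX$ then acts on $M_b$ as $\varphi_{f(b)}$.

\begin{lemma}\label{lemma:cutoff}
Every element of $\MW_0(\pi)$ has a representative that is the identity near
the singular fibers.
\end{lemma}

\begin{proof}
Let $\tau$ be a representative and let $o\in D$. By (K2) there is a local
section $\sigma$ of $\pi$ near $o$. Since $X$ has no zeros on the curve
$M_o^\sharp$, the $\CC$-orbits in $M_o^\sharp$ are open, so they are its
connected components. Hence $\tau\sigma(o)=\varphi_{t_0}\sigma(o)$ for some
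$t_0\in\CC$. The map $(t,b)\mapsto\varphi_t\sigma(b)$ commutes with the
projections to $W$ and has nonzero $t$-derivative, so it is a local
diffeomorphism at $(t_0,o)$. After shrinking $W$, we thus have
$\tau\sigma(b)=\varphi_{f(b)}\sigma(b)$ for a smooth function $f:W\to\CC$.

A translation is determined by its value at one point. So $\tau=\exp(fX)$ on
the smooth fibers over $W$, and by continuity on all of $M_W$. Let $\rho$ be a
smooth function with compact support in $W$ that equals $1$ near $o$. The path
$\tau\circ\exp(-t\rho fX)$, $0\le t\le1$, lies in $\Trans(\pi)$, does not alter
$\tau$ outside $M_W$, and ends at a map that is the identity near $M_o$. Do
this for each $o\in D$, using disjoint disks.
\end{proof}

\begin{lemma}\label{lemma:extend}
Let $\alpha$ be a smooth real $1$-form on $M$ that is closed near the singular
fibers and whose restriction to each smooth fiber is closed. Then the vector
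fields $v_{\alpha|M_b}$, $b\in B\ssm D$, are the restrictions of an
infinitesimal translation.
\end{lemma}

\begin{proof}
These fields form a smooth vector field $\xi$ over $B\ssm D$, because in a
trivialization \eqref{eq:triv} their components are periods of $\alpha$.
Let $o\in D$, and take $W$ so small that $\alpha$ is closed on $M_W$. Over
$W\ssm\{o\}$ we have $\xi=fX$ for a smooth function $f:W\ssm\{o\}\to\CC$. It
suffices to show that $f$ extends to a holomorphic function on $W$.

Over $W\ssm\{o\}$ choose a smooth $(1,0)$-form $\eta$ with $\eta(X)=1$. Then
$\Omega=\eta\wedge dz$, and $\eta$ restricts to a constant form on each fiber.
So $f(b)=\int_{M_b}\alpha\wedge\eta$ by Lemma \ref{lemma:torus}(a). Let
$\Delta\subset W$ be a closed disk with $o\notin\p\Delta$, and let $k\ge0$ be
an integer. Integrating first over the fibers and then applying Stokes' theorem
on the compact $4$-manifold $M_\Delta$ gives
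\[
\int_{\p\Delta}z^kf\,dz=\int_{\p M_\Delta}\alpha\wedge z^k\Omega
=\int_{M_\Delta}d(\alpha\wedge z^k\Omega)=0,
\]
since $\alpha$ is closed, as is any holomorphic $2$-form on a complex surface.
Taking $k=0$ and all $\Delta\subset W\ssm\{o\}$, we see from Green's theorem
that $f$ is holomorphic on $W\ssm\{o\}$. Taking $\Delta$ centered at $o$ and
all $k\ge0$, we see that the Laurent series of $f$ has no negative terms.
\end{proof}

\section{The Mordell-Weil group and fiberwise flat bundles}\label{sect:proof}

\subsection{The holonomy isomorphism}
We now apply $h$ to all smooth fibers at once.

\begin{definition}[{\bf Admissible bundle}]
A line bundle $L$ on $M$ with a connection is \emph{admissible} if it is flat
on each smooth fiber and has a parallel unit section on a neighborhood of each
singular fiber. In that case $h(L):M\to M$ denotes the map that is $h(L|M_b)$
on each smooth fiber $M_b$ and is the identity on the singular fibers.
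\end{definition}

The map $h(L)$ is the identity near the singular fibers. It is a diffeomorphism
over $B\ssm D$, since in a trivialization \eqref{eq:triv} the holonomy along a
fixed loop depends smoothly on $b$. So $h(L)\in\Trans(\pi)$, and its class
$[h(L)]$ lies in $\MW_0(\pi)$. Tensor products and inverses of admissible
bundles are admissible, and $h(L\otimes L')=h(L)h(L')$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We shall define $\Phi$ by $\Phi(c_1(L)):=[h(L)]$.
\medskip

\emph{Step 1: The Chern classes of admissible bundles are exactly the elements
of $V^\perp$.}

An admissible bundle has degree zero on every fiber component, so its Chern
class lies in $V^\perp$. Conversely, let $L$ be a line bundle with
$c_1(L)\in V^\perp$. As a space, a fiber $M_b$ is obtained from the
normalizations of its components by identifying finitely many points, so a
class in $H^2(M_b;\ZZ)$ is determined by its degrees on the components. Hence
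$L$ is trivial on $M_b$, and therefore on a neighborhood of $M_b$.

Cover $B$ by finitely many disks $W_i$ such that $L$ is trivial on each
$M_{W_i}$ and each point of $D$ lies in only one $W_i$. Let $\nabla_i$ be a
trivial connection on $L|M_{W_i}$, and let $(\rho_i)$ be a partition of unity
on $B$ subordinate to this cover. The connection
$\sum_i(\rho_i\circ\pi)\nabla_i$ is flat on each smooth fiber, because the
coefficients are constant there. Near a singular fiber it equals one of the
$\nabla_i$. So it makes $L$ admissible.
\medskip

\emph{Step 2: If $L$ is admissible and $c_1(L)\in\ZZ e$, then $[h(L)]=0$.}

Write $c_1(L)=ne$. Let $N$ be a line bundle of degree $-n$ on $B$, with a
connection that is trivial near $D$. Then $\pi^*N$ is admissible and
$h(\pi^*N)$ is the identity. Replacing $L$ by $L\otimes\pi^*N$, we may assume
that $c_1(L)=0$, so that $L$ is the trivial bundle. Its connection form
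$\alpha$ satisfies the hypotheses of Lemma \ref{lemma:extend}, and so defines
an infinitesimal translation $\xi$. By Lemma \ref{lemma:torus}(a) we have
$h(L)=\exp(\xi)$ on the smooth fibers, hence on $M$. The path $\exp(t\xi)$
joins the identity to $h(L)$ in $\Trans(\pi)$.
\medskip

\emph{Step 3: If $L$ is admissible and $h(L)$ is the identity, then
$c_1(L)\in\ZZ e$.}

Every $b\in B$ has a neighborhood $W$ such that $L|M_W$ has a smooth unit
section that is parallel along each smooth fiber. For $b\in D$ this holds by
admissibility. For $b\notin D$, choose a unit section of $L$ along a local
section of $\pi$ and extend it by parallel transport in the fibers; this is
possible since the holonomy is trivial. Cover $B$ by such neighborhoods, with
each point of $D$ in only one of them. The resulting transition functions of
$L$ are constant on fibers. So $L$ is the pullback of a line bundle on $B$,
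and $c_1(L)\in\ZZ e$.
\medskip

\emph{Step 4: Let $s\cdot e=1$, and let $\tau\in\Trans(\pi)$ be the identity
near the singular fibers. Then there is an admissible bundle $L_\tau$ with
$h(L_\tau)=\tau$ and $c_1(L_\tau)=\tau_*s-s$.}

Let $\Theta$ be a line bundle on $M$ with $c_1(\Theta)=s$, and put
\[
L_\tau:=\tau_*\Theta\otimes\Theta^{-1}.
\]
This has the required Chern class. In a trivialization \eqref{eq:triv}, the
bundle $\Theta$ is isomorphic to the pullback of the degree one bundle on
$\RR^2/\ZZ^2$, which has a connection of curvature $\omega$. Patch these local
connections as in Step 1, by a partition of unity on $B\ssm D$. This gives a
connection on $\Theta|M_{B\ssm D}$ that has curvature $\omega$ on every smooth
fiber.

By Lemma \ref{lemma:torus}(b), the induced connection on $L_\tau|M_{B\ssm D}$
is flat on each smooth fiber, and $h(L_\tau|M_b)=\tau|M_b$. Near the singular
fibers $L_\tau=\Theta\otimes\Theta^{-1}$, and the tautological unit section of
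this bundle is parallel wherever the connection is defined. So the connection
extends over $M$ and makes $L_\tau$ admissible.
\medskip

\emph{Step 5: Conclusion.}

By Steps 1 and 2, the rule $\Phi(c_1(L)):=[h(L)]$ gives a well-defined
homomorphism $V^\perp/\ZZ e\to\MW_0(\pi)$. It is onto by Lemma
\ref{lemma:cutoff} and Step 4. Now let $L$ be admissible and put $\tau:=h(L)$.
Then $h(L_\tau\otimes L^{-1})$ is the identity, so Step 3 gives
\[
\tau_*s-s\equiv c_1(L)\pmod{\ZZ e}.
\]
The left side only depends on the class of $\tau$ in $\MW(\pi)$. Hence $\Phi$
is injective, and its inverse is $\tau\mapsto\tau_*s-s$.
\end{proof}

\subsection{Finite generation and the generic case}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
By Theorem \ref{thm:main}, the finite index subgroup $\MW_0(\pi)$ of $\MW(\pi)$
is isomorphic to a subquotient of the finitely generated abelian group
$H_2(M)$.
\end{proof}

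\begin{proof}[Proof of Theorem \ref{thm:generic}]
All fibers are reduced and irreducible, so $V=\ZZ e$ and every $M_b^\sharp$ is
connected. Thus $\MW_0(\pi)=\MW(\pi)$, and Theorem \ref{thm:main} gives the
stated isomorphism. It is independent of $s$ because $\Phi$ is. It also shows
that $\tau\in\MW(\pi)$ is determined by $\tau_*s$, so the action on $H_2(M)$ is
faithful.

The identification of the lattice is standard. Since $M$ is simply connected,
$H_2(M)$ is a unimodular lattice of rank $12d-2$. By (K1) the canonical class
$K$ is a multiple of $e$. Hirzebruch's signature theorem gives
$b_+-b_-=\frac13(K\cdot K-2\cdot12d)=-8d$, so $H_2(M)$ has signature
$(2d-1,10d-1)$. The classes $e$ and $s$ span a unimodular sublattice of
signature $(1,1)$. Its orthogonal complement is therefore unimodular of
signature $(2d-2,10d-2)$, and it maps isomorphically onto $e^\perp/\ZZ e$. It
is even, since Wu's formula gives $x\cdot x\equiv K\cdot x=0\pmod 2$ for
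$x\in e^\perp$. Finally, an even unimodular lattice that is indefinite or of
rank $8$ is determined by its signature \cite[Ch.~V]{Se}. So
$e^\perp/\ZZ e\cong d\Eb_8(-1)\perp(2d-2)\Ub$.
\end{proof}

\begin{remark}[Eichler transformations]
The formula of \cite[\S3]{FL} for the action on $H_2(M)$ also follows. In the
setting of Theorem \ref{thm:generic}, let $\tau\in\MW(\pi)$ and
$c:=\tau_*s-s$. We claim that
\[
\tau_*x=x+(x\cdot e)c-(x\cdot c)e-\tfrac12(c\cdot c)(x\cdot e)e
\qquad\text{for all }x\in H_2(M).
\]
For $x=s$ this amounts to $(s+c)\cdot(s+c)=s\cdot s$, which holds because
$\tau_*$ is an isometry. For $x\in e^\perp$, applying the theorem to $s$ and to
$s+x$ shows that $\tau_*x=x+\lambda e$ for some $\lambda\in\ZZ$, and then
$\tau_*x\cdot\tau_*s=x\cdot s$ gives $\lambda=-x\cdot c$. The claim follows,
since $s$ and $e^\perp$ span $H_2(M)$.
\end{remark}

\begin{thebibliography}{BHPV}

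\bibitem[AP]{AP}
D.~Arinkin and A.~Polishchuk, \emph{Fukaya category and Fourier transform},
arXiv:math/9811023.

\bibitem[BHPV]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex
surfaces}, 2nd ed., Springer, 2004.

\bibitem[BMP]{BMP}
U.~Bruzzo, G.~Marelli and F.~Pioli, \emph{A Fourier transform for sheaves on
Lagrangian families of real tori}, arXiv:math/0105196.

\bibitem[CKS]{CKS}
M.~A.~de Cataldo, Y.-J.~Kim and C.~Schnell, \emph{Meromorphic group actions and
the support theorem for Lagrangian fibrations}, arXiv:2607.12312.

\bibitem[Du]{Du}
J.~J.~Duistermaat, \emph{Discrete integrable systems: QRT maps and elliptic
surfaces}, Springer, 2010.

\bibitem[FL]{FL}
B.~Farb and E.~Looijenga, \emph{The smooth Mordell-Weil group and mapping class
groups of elliptic surfaces}, arXiv:2403.15960.

\bibitem[HK]{HK}
P.~Hacking and A.~Keating, \emph{Symplectomorphisms of some Weinstein
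4-manifolds}, arXiv:2112.06797.

\bibitem[LYZ]{LYZ}
N.~C.~Leung, S.-T.~Yau and E.~Zaslow, \emph{From special Lagrangian to
Hermitian-Yang-Mills via Fourier-Mukai transform}, arXiv:math/0005118.

\bibitem[Mo1]{Mo1}
M.~Morariu, \emph{The smooth narrow Mordell-Weil group of elliptically fibered
4-manifolds}, arXiv:2608.24673.

\bibitem[Mo2]{Mo2}
M.~Morariu, \emph{A smooth Shioda-Tate isomorphism for elliptically fibered
4-manifolds}, arXiv:2611.05177.

\bibitem[Mu]{Mu}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Se]{Se}
J.-P.~Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics 7,
Springer, 1973.

\bibitem[Th]{Th}
W.~P.~Thurston, \emph{Some simple examples of symplectic manifolds},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{55} (1976), 467--468.

\end{thebibliography}
\end{document}
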